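\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\hbar}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\mathop{\mathrm{Res}}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\sw}{\mathsf{W}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\nnu}{\boldsymbol{\nu}}

\begin{document}

\title{Topological recursion for real dessins d'enfant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Norbury showed that topological recursion on the irregular spectral curve $xy^2-xy+1=0$ counts Belyi maps. We extend their theorem to Belyi maps defined over the real numbers, of every topological type and with real and non-real poles of arbitrary orders. These are dessins d'enfant on compact surfaces that may be non-orientable and may have boundary. The recursion uses the same spectral curve, with a second, matrix-valued kernel for the real poles. For dividing curves without real poles, it localises at the two ramification points and yields a polynomial structure. In all cases, the order of the pole at the irregular point is bounded in terms of the genus alone.
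\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{topological recursion} of Chekhov, Eynard and Orantin \cite{CE,EO} builds a family of multidifferentials $\omega^g_n$ from a spectral curve. Do and Norbury \cite[Theorem 1]{DN} applied it to the curve $xy^2-xy+1=0$, with parametrisation
\begin{equation}\label{curve}
x=z+\frac1z+2,\qquad y=\frac{z}{1+z}.
\end{equation}
This curve is \emph{irregular}, since $y$ has a pole at the ramification point $z=-1$. They proved that the expansion of $\omega^g_n$ at $z_1=\cdots=z_n=0$ counts genus $g$ Belyi maps by the orders of their $n$ poles. Here a Belyi map is a meromorphic function branched only over $0,1,\infty$. Its dessin is the preimage of $[0,1]$, with black vertices over $0$ and white vertices over $1$.

The theorem has since been developed in two main directions. One keeps the surface closed and oriented, and adds vertex weights \cite{KZ}, further branch points \cite{ACEH,BDKS} and internal faces \cite{BCCG}. The other admits closed non-orientable surfaces. Chidambaram, Do{\l}\k{e}ga and Osuga \cite{CDO} showed that these are governed by the refined topological recursion of \cite{CEb,KO}; see also \cite{CGGO}.

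In this paper we count all Belyi maps over $\mathbb R$. A \emph{real Belyi map} is a Belyi map $\pi:\Sigma\to\mathbb P^1$ with an anti-holomorphic involution $\tau$ of $\Sigma$, such that $\pi\circ\tau=\overline\pi$ and $\Sigma/\tau$ is connected \cite{IS,KS}. Define $g\in\frac12\mathbb Z$ by $\chi(\Sigma/\tau)=2-2g$, so that a connected $\Sigma$ has genus $2g-1$. There are three possibilities.
\begin{enumerate}
\item $\Sigma$ is disconnected. It then consists of a genus $g$ Belyi map and its mirror image, which is the case treated in \cite{DN}.
\item $\Sigma$ is connected and has no real points. This is the case $b=1$ of \cite{CDO}.
\item $\Sigma$ has real points. They form circles, called \emph{ovals}, which bound $\Sigma/\tau$.
\end{enumerate}
The third case contains every real Belyi map with a real pole, and hence every one of odd degree. We know of no previous topological recursion for it.

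Suppose that $\pi$ has $n$ conjugate pairs of non-real poles and $m$ real poles. A \emph{marking} numbers the pairs and the real poles, chooses one pole in each pair, and chooses a direction along the real locus $\Sigma^\tau$ at each real pole. It is \emph{coherent} if $\Sigma\setminus\Sigma^\tau$ has two components, one of which contains all the chosen poles and induces all the chosen directions on its boundary. We fix $\ep\in\{0,1\}$, and allow only coherent markings if $\ep=0$ and all markings if $\ep=1$.

To keep track of ovals, fix an integer $Q\geq0$ and give each component of $\Sigma^\tau\setminus\pi^{-1}(\infty)$ a label in $\{1,\ldots,Q\}$. Each side of a real pole then has a label and a colour, namely black if $\pi<0$ there and white if $\pi>1$. Let $E$ be the $2Q$-dimensional vector space with a basis indexed by pairs (colour, label). A real pole directed from a side of type $D$ to a side of type $A$ determines the elementary matrix $e_{AD}\in\operatorname{End}E$.

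\begin{definition}
For $\mmu\in\mathbb Z_+^n$ and $\nnu\in\mathbb Z_+^m$ with $n+m\geq1$, let
\[
B_g(\mmu\mid\nnu)=\sum_{\pi}\frac{e_{A_1D_1}\otimes\cdots\otimes e_{A_mD_m}}{|\operatorname{Aut}\pi|}\in(\operatorname{End}E)^{\otimes m}.
\]
The sum is over marked, labelled real Belyi maps with $\chi(\Sigma/\tau)=2-2g$, whose non-real and real poles have orders $\mmu$ and $\nnu$ respectively.
\end{definition}

The choice $\ep=Q=1$ gives the plain count, sorted by the signs of $\pi$ near its real poles. Summing the entries with equal labels on the two sides of every real pole gives a weight $Q$ to each oval. The choice $\ep=0$ isolates the dividing curves, which are those separated by their real locus. So every topological type of real curve can be counted separately. Form the generating function
\begin{equation}\label{gen}
W_g(x_1,\ldots,x_n,w_{n+1},\ldots,w_{n+m})=\sum_{\mmu,\nnu}B_g(\mmu\mid\nnu)\prod_{i=1}^n\mu_i\,x_i^{-\mu_i-1}\prod_{j=1}^m w_{n+j}^{-\nu_j-1}.
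\end{equation}
The letter $x$ always indicates a non-real pole and the letter $w$ a real pole. By convention, we add $1/x$ to $W_0(x)$ and $1/w$ to $W_{1/2}(w)$. On the curve \eqref{curve}, put $z=\zeta^2$ and $w=\zeta+1/\zeta$, so that $x=w^2$. Let $\Theta\in\operatorname{End}E$ exchange the colours and preserve the labels.

\begin{theorem}\label{th:main}
For all $\ep$, $Q$, $g$, $n$ and $m$, the series $W_g$ is the expansion at $\zeta_i=0$ of a rational function of $\zeta_1,\ldots,\zeta_{n+m}$, with poles only along $z_i=\pm1$ and $z_iz_j=1$. These functions are computed from
\[
W_0(x)=y\qquad\text{and}\qquad W_{1/2}(w)=(\zeta^{-1}-\Theta)^{-1}
\]
by the topological recursion \eqref{rec1}--\eqref{rec2} on the spectral curve \eqref{curve}. For $\ep=Q=m=0$, this is the Eynard--Orantin recursion.
\end{theorem}

The last case is \cite[Theorem 1]{DN}. For an example beyond it, one step of the recursion shows that the numbers of real Belyi maps of genus one with a single pole, of order $2k+1$, are
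\[
(k+2)\,2^{2k-1}-(2k+1)\binom{2k}{k}\qquad\text{and}\qquad(3k+4)\,4^{k-1}-(2k+1)\binom{2k}{k}
\]
on dividing and non-dividing curves respectively.

The Eynard--Orantin recursion creates poles only at ramification points, and one would like the same to be true here. This fails in general, but it holds for dividing curves without real poles. Following \cite{DN}, put $c_k(\mu)=2^{-k}\binom{2\mu}{\mu}\prod_{j=1}^k(2\mu-2j+1)^{-1}$.

\begin{theorem}\label{th:local}
Let $\ep=0$, $m=0$ and $2g-2+n>0$. Then $W_g\,\dd x_1\cdots\dd x_n$ has poles only at $z_i=\pm1$, and is given by the residues \eqref{local} at these two points. Moreover, $\mu_1\cdots\mu_nB_g(\mmu)$ is a finite linear combination of products $f_1(\mu_1)\cdots f_n(\mu_n)$, where each $f_i(\mu)$ has the form $\mu^a4^\mu$ or $\mu^ac_{\lfloor g\rfloor}(\mu)$ with $a\in\mathbb Z_{\geq0}$. If either of the conditions $\ep=0$ and $m=0$ is dropped, then poles along $z_iz_j=1$ do occur.
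\end{theorem}

The recursion is not special to the curve \eqref{curve}. Give weights $u$ and $v$ to each conjugate pair of non-real black and white vertices respectively, and a weight $\theta$ to each real edge. Allow also any number of unmarked conjugate pairs of poles, a pair of order $k\leq d$ having weight $t_k$. The term $1/x$ added to $W_0(x)$ now becomes $(u+v)/2x$.

\begin{theorem}\label{th:weights}
Let $uv\neq0$. As formal power series in $t_1,\ldots,t_d$, the weighted generating functions satisfy the same recursion \eqref{rec1}--\eqref{rec2}. The initial data are $y=W_0(x)$ and $\Phi=W_{1/2}(w)$, and the spectral curve is rational, with $x=\alpha+\gamma(z+1/z)$.
\end{theorem}

Do and Norbury observed that the order of the pole at the irregular point does not grow with $n$. This survives the introduction of ovals and real poles.

\begin{theorem}\label{th:irr}
In Theorem~\ref{th:main}, the pole of $W_g\,\dd x_1\cdots\dd x_n$ along $z_i=-1$ has order at most $2g$ if $i\leq n$, and at most $2g-1$ if $i>n$.
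\end{theorem}

Our method is that of loop equations. The use of real Gaussian matrices for non-orientable gluings is classical \cite{HSS}, and the contour form of \eqref{rec1} follows \cite{CEb,KO}. A second kernel for observables that are not traces appears in the work of Eynard and Orantin on mixed correlators \cite{EOb}. The averaging argument for Theorem~\ref{th:local} is borrowed from the theory of fully simple maps \cite{BG}, and that subcase may also be accessible by symplectic duality \cite{ABDKS}. Related recursions with boundary are known for open intersection numbers \cite{Saf}, for simple purely real Hurwitz numbers \cite{KLN} and for unsensed maps \cite{KrO}. We do not treat the general parameter $b$ of \cite{CDO}, nor unmarked real poles.

\section{Topological recursion}\label{sec:TR}

The input is a rational curve with functions $x=\alpha+\gamma(z+1/z)$ and $y$, together with two functions $Y(w)$ and $\Phi(w)$ that take values in $\operatorname{End}E$. Here $w^2=x$. For Theorem~\ref{th:main}, we take the curve \eqref{curve} with $Y=\zeta^{-1}-\Theta$ and $\Phi=Y^{-1}$. When real edges have weight $\theta$, the matrix $\Theta$ is multiplied by $\theta$. Write $\hat z=1/z$, and recall the Eynard--Orantin kernel
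\[
K(z_0,z)=\frac12\left(\frac{\dd z_0}{z_0-z}-\frac{\dd z_0}{z_0-\hat z}\right)\frac{1}{[y(\hat z)-y(z)]\,\dd x(z)}.
\]

We start from $W_0(x)=y$ and $W_{1/2}(w)=\Phi$. We set $W_g=0$ if $g<0$, or if $g=0$ and $m>0$. Let $P$ be a list of arguments $x_j$ and $w_k$. The argument $w_k$ carries the $k$th tensor factor, and the argument $w$ carries factor $0$. For two further arguments $a$ and $b$, put
\[
\Delta_g(a,b;P)=W_{g-1}(a,b,P)+\sum^{\circ}_{\substack{g_1+g_2=g\\P_1\sqcup P_2=P}}W_{g_1}(a,P_1)\,W_{g_2}(b,P_2),
\]
where $g_1,g_2\in\frac12\mathbb Z$ and $\circ$ omits the terms containing $W_0(x)$.

Let $J$ be $+1$ on black basis vectors and $-1$ on white ones. Let $\mathsf s_{0k}$ exchange the factors $0$ and $k$ of a tensor power of $E$, and let $\top_k$ denote transposition in the factor $k$. Define
\[
r_{0k}=\frac12\left(\frac{1}{w-w_k}+\frac{J_0J_k}{w+w_k}\right)\mathsf s_{0k}.
\]
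The integrands of the recursion are
\begin{align}
\cc={}&\Delta_g(x,x;P)+(1+\ep)\sum_{x_j\in P}\frac{W_g(x,P\setminus x_j)}{(x-x_j)^2}-\frac{\ep}{x}\,\partial_x\big[xW_{g-1/2}(x,P)\big]\label{C}\\
&+\frac1{2x}\tr_0\big[\Theta_0W_g(w,P)\big]+\frac{1+\ep}{4x}\sum_{w_k\in P}\sum_{\pm}\frac{W_g(P)|_{w_k\to\pm w}}{(w\mp w_k)^2},\nonumber\\
\rr={}&w\,\Delta_g(x,w;P)+(1+\ep)\,w\sum_{x_j\in P}\frac{W_g(w,P\setminus x_j)}{(x-x_j)^2}-\sum_{w_k\in P}(1+\ep\top_k)\big[r_{0k}\,\Delta_{g+1/2}(w,w_k;P\setminus w_k)\big]\label{R}\\
&-\frac\ep2\left[\partial_wW_{g-1/2}(w,P)+\frac{W_{g-1/2}(w,P)-W_{g-1/2}(-w,P)}{2w}\right].\nonumber
\end{align}
Apart from the two initial cases, we define
\begin{align}
W_g(x_0,P)\,\dd x_0&=\frac1{2\pi i}\oint 2K(z_0,z)\,\cc\,\dd x^2,\label{rec1}\\
W_g(w_0,P)&=\frac1{2\pi i}\oint\Phi(w_0)\,\frac{[Y(w)\Phi(w)]^{-1}\,\dd w}{w_0-w}\,\rr.\label{rec2}
\end{align}
The contours are large positively oriented circles in the $x$-plane and the $w$-plane, taken on the sheet near $z=0$, with all of the arguments lying outside. For formal series, this means that we expand $1/(w\pm w_j)$ in powers of $w$, and that $\frac1{2\pi i}\oint f(w)\,\dd w/(w_0-w)$ is the part of $f(w_0)$ with negative exponents.

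Every $W$ on the right side has a smaller value of the \emph{complexity} $2g-2+n+\frac m2$ than the one on the left. So the recursion terminates. For the curve \eqref{curve} and positive complexity, Proposition~\ref{pr:poles} shows that the integrals are sums of residues at $z=\pm1$ and at the points $z=\hat z_i$.

\begin{remark}\label{rem:EO}
Suppose that $\ep=Q=m=0$ on the curve \eqref{curve}, so that only the first two terms of $\cc$ survive. Put $\omega^0_2=\dd z_1\dd z_2/(z_1-z_2)^2$, and put $\omega^g_n=(-1)^nW_g\,\dd x_1\cdots\dd x_n$ for $2g-2+n>0$. The first step of the recursion gives
\[
W_0(x_1,x_2)\,\dd x_1\dd x_2=-\omega^0_2(\hat z_1,z_2)=\omega^0_2(z_1,z_2)-\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}.
\]
Assume inductively that the earlier $\omega^g_n$ with $2g-2+n>0$ have poles only at $\pm1$ and change sign under $z_i\mapsto\hat z_i$. Then $(-1)^n\cc\,\dd x^2\prod_j\dd x_j$ equals the Eynard--Orantin expression
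\[
\omega^{g-1}_{n+1}(z,\hat z,P)+\sum^\circ\omega^{g_1}_{|P_1|+1}(z,P_1)\,\omega^{g_2}_{|P_2|+1}(\hat z,P_2).
\]
Both this expression and $K$ are invariant under $z\mapsto\hat z$. So the residues at $z_i$ and $\hat z_i$ agree, and \eqref{rec1} becomes the sum of the residues of $K\cc\,\dd x^2$ at $z=\pm1$. This is the Eynard--Orantin recursion. The inductive hypothesis is inherited in $z_0$ from $K$, and in the other variables from the symmetry of \eqref{gen}.
\end{remark}

\section{Enumerating real dessins d'enfant}

\subsection{Gluing polygons}

We work with the general weights of Theorem~\ref{th:weights}. Let $M$ be an $N_1\times N_2$ matrix with independent Gaussian entries of variance $\h$, which are complex if $\ep=0$ and real if $\ep=1$. The first $Q$ diagonal entries have mean $\theta$, and all others have mean zero. Put
\[
H=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad G(w)=\sum_{\nu\geq0}H^\nu w^{-\nu-1},\qquad\sw(x)=\frac1{2w}\tr G(w).
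\]
Call the first $N_1$ indices of $H$ black and the others white, and extend $J$ accordingly. We identify $E$ with the span of the first $Q$ indices of each colour. Then $H$ has mean $\Theta$, and
\begin{equation}\label{cov}
\operatorname{Cov}(H_{AB},H_{CD})=\h\,\tfrac12(1-J_AJ_B)\,(\delta_{AD}\delta_{BC}+\ep\,\delta_{AC}\delta_{BD}).
\end{equation}
Let $\langle\,\cdot\,\rangle$ be the normalised expectation with the formal weight $\exp\sum_k\frac{t_k}{2k(1+\ep)\h}\tr H^{2k}$.

\begin{proposition}\label{pr:wick}
The joint cumulant of $\sw(x_1),\ldots,\sw(x_n)$ and $G(w_{n+1})|_E,\ldots,G(w_{n+m})|_E$ has coefficients that are polynomial in $N_1$, $N_2$. On putting $N_1=u/\h$ and $N_2=v/\h$, it becomes $\sum_g\h^{2g-2+n+m}\,W_g$.
\end{proposition}

\begin{proof}
Cut $\Sigma/\tau$ along the image of the dessin. A pair of poles of order $\mu$ gives a polygon with $2\mu$ sides. A real pole of order $\nu$ gives a half-disc, bounded by a path of $\nu$ sides and an arc of the real locus. The corners are alternately black and white. We recover $\Sigma/\tau$ by gluing some of the sides in pairs, with colours matching. The unpaired sides are the real edges. Conversely, any connected gluing arises in this way, by passing to the oriented double and applying the Riemann existence theorem.

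A marking orients each marked face. It is coherent exactly when these orientations extend to all faces so that any two paired sides run in opposite directions. Choosing a black corner in each marked polygon removes all automorphisms and produces the factor $\prod\mu_i$ in \eqref{gen}.

Now apply Wick's formula, with $\frac12\tr H^{2\mu}$ for a polygon and $(H^\nu)_{AD}$ for a half-disc. Each side is either replaced by its mean, or paired using one of the two terms of \eqref{cov}. The first term pairs sides in opposite directions and the second in the same direction. Cumulants select the connected gluings. The indices around a vertex all agree, so an interior vertex contributes $N_1$ or $N_2$. At a boundary vertex the index lies in $E$, and each unpaired side contributes $\theta$ and preserves the label. This reproduces the labelling of $\Sigma^\tau\setminus\pi^{-1}(\infty)$.

The exponent of $\h$ is the number of interior edges, minus the numbers of interior vertices and unmarked faces. Each oval has as many vertices as edges, if the arc through a real pole is counted as one edge. So this exponent is $n+m-\chi(\Sigma/\tau)$.
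\end{proof}

\subsection{Loop equations}

Put $V'(x)=1-\sum_kt_kx^{k-1}$, $y=W_0(x)$, $\Phi=W_{1/2}(w)$ and
\[
Y(w)=w\,[V'(x)-y]+\frac{(u-v)J}{2w}-\Theta.
\]
Call a series \emph{regular} if the coefficient of each monomial in the $t_k$ and the $w_j^{-1}$ is a polynomial in $w$.

\begin{proposition}\label{pr:loop}
The series $x(V'y-y^2)+\frac{(u-v)^2}{4x}$ and $Y\Phi$ are polynomials in $x$ and $w$ respectively. At $t=0$ they equal $\frac{u+v}2$ and $1$. In all other cases,
\begin{equation}\label{loop}
x\,(V'-2y)\,W_g(x,P)=x\,\cc+[\,\text{regular}\,],\qquad Y(w)\,W_g(w,P)=\rr+[\,\text{regular}\,].
\end{equation}
\end{proposition}

\begin{proof}
Write $G=G(w)$ and $G'=G(w')$. Let $\Pi_A=\frac12(1-J_AJ)$ be the projection onto the colour opposite to that of $A$. Let $\mathcal F$ be a product of factors $f$, each of the form $\sw(x')$ or $G'_{CF}$ with $C,F$ indices of $E$. We have $(w-\Theta)G=1+(H-\Theta)G$, and the derivative of $G_{CD}$ with respect to $H_{BA}$ is $G_{CB}G_{AD}$. Gaussian integration by parts with \eqref{cov} therefore gives
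\begin{multline}\label{sd}
\big\langle((w-\Theta)G)_{AD}\,\mathcal F\big\rangle=\Big\langle\Big[\delta_{AD}+\sum_kt_k(H^{2k-1}G)_{AD}+\h\tr(\Pi_AG)\,G_{AD}+\ep\h\,(G\Pi_AG)_{AD}\Big]\mathcal F\Big\rangle\\
+\h\sum_f\big\langle\mathcal D_f\cdot\mathcal F/f\big\rangle.
\end{multline}
Here $\mathcal F/f$ omits the factor $f$, and
\[
\mathcal D_{\sw(x')}=-(1+\ep)\,\partial_{x'}(G'\Pi_AG)_{AD},\qquad
\mathcal D_{G'_{CF}}=(G'\Pi_AG)_{CD}\,G'_{AF}+\ep\,(G'\Pi_AG)_{FD}\,G'_{AC}.
\]
We have used the symmetry of $G$ in the terms multiplied by $\ep$.

Since $JHJ=-H$, we have $JG(w)J=-G(-w)$ and
\[
G'G=\frac{G'-G}{w-w'},\qquad G'JG=\frac{G'J+JG}{w+w'}.
\]
It follows that
\begin{equation}\label{res}
(G'\Pi_AG)_{CD}=-\frac12\left(\frac1{w-w'}+\frac{J_AJ_C}{w+w'}\right)G_{CD}+\frac12\left(\frac1{w-w'}-\frac{J_AJ_D}{w+w'}\right)G'_{CD}.
\end{equation}
In particular,
\begin{align}
\mathcal D_{\sw(x')}&=(1+\ep)\,\partial_{x'}\bigg[\frac{w\,G(w)}{x-x'}-\frac12\sum_\pm\frac{G(\pm w')}{w\mp w'}\bigg]_{AD},\label{cross1}\\
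(G\Pi_AG)_{AD}&=-\frac12\bigg[\partial_wG(w)+\frac{G(w)-G(-w)}{2w}\bigg]_{AD}.\nonumber
\end{align}
Also $\tr(\Pi_AG)=w\,\sw(x)-J_A\frac{N_1-N_2}{2w}$, and $H^{2k-1}G-w^{2k-1}G$ is a polynomial in $w$.

For the second equation of \eqref{loop}, take $A$ and $D$ to be indices of $E$. Pass to cumulants and extract a power of $\h$ using Proposition~\ref{pr:wick}. The cumulant of a product of two factors gives a sum $\Delta$, from which the term containing $y$ is moved to the left side. The terms in which a generating function is evaluated at $\pm w$ then make up $Y\,W_g(w,P)$ and $\rr$. The others are either polynomial in $w$ or come from the last term of \eqref{res}. So they are regular.

For the first equation, put $D=A$ in \eqref{sd}, sum over all indices $A$ of $H$, and divide by $2$. The left side gives $x\sw-\frac12\tr(\Theta G)$. The bracket gives
\[
\frac{N_1+N_2}{2}+x(1-V')\sw+\h x\sw^2-\h\frac{(N_1-N_2)^2}{4x}-\ep\h\,\partial_x(x\sw),
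\]
plus a polynomial in $x$ that vanishes at $t=0$. The terms $\mathcal D_{\sw(x')}$ and $\mathcal D_{G'_{CF}}$ become
\begin{equation}\label{cross2}
(1+\ep)\,\partial_{x'}\frac{x\sw(x)-x'\sw(x')}{x-x'}\qquad\text{and}\qquad\frac{1+\ep}4\sum_\pm\partial_{w'}\bigg[\frac{G(\pm w)-G(w')}{\pm w-w'}\bigg]_{CF}.
\end{equation}
For the second of these, the sum over $A$ produces $G'\,\frac12[G(w)+G(-w)]\,G'$, and $G'GG'=\partial_{w'}\frac{G-G'}{w-w'}$. Passing to cumulants as before gives $x\cc$ and a regular remainder. The two initial statements are the leading orders in $\h$ for $\mathcal F=1$.
\end{proof}

\subsection{Proof of topological recursion}

\begin{proof}[Proof of Theorem~\ref{th:weights}]
By Proposition~\ref{pr:loop}, the series $x^2(V'-2y)^2$ is a polynomial in $x$. At $t=0$ it equals $x^2-2(u+v)x+(u-v)^2$, which has distinct roots. Hensel's lemma factorises it as $\sigma(x)\,p(x)^2$, where $\sigma$ is a monic quadratic and $p\in\mathbb C[x][[t]]$ equals $1$ at $t=0$. Hence
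\[
x\,(V'-2y)=p(x)\sqrt{\sigma(x)},
\]
and comparing degrees shows that $p$ is a polynomial. Write $\sigma=(x-\alpha)^2-4\gamma^2$. With $x=\alpha+\gamma(z+1/z)$, we have $\sqrt\sigma=\gamma(1/z-z)$. So $y$ is a rational function of $z$, and $y(\hat z)-y(z)=V'-2y$. Substituting into $K$ gives
\begin{equation}\label{kernel}
2K(z_0,z)\,\dd x=\frac{\dd x_0}{\sqrt{\sigma(x_0)}}\cdot\frac{x}{p(x)\,(x_0-x)}.
\end{equation}
The series $1/p$ is regular. The first equation of \eqref{loop} therefore says that $\sqrt\sigma\,W_g(x,P)-x\cc/p$ is regular. Since $W_g(x,P)=O(x^{-2})$, the series $\sqrt\sigma\,W_g(x,P)$ contains only negative powers of $x$. So it is the negative part of $x\cc/p$. By \eqref{kernel}, this is \eqref{rec1}.

Similarly, $Y\Phi$ is a polynomial equal to $1$ at $t=0$, so its inverse is regular. Multiplying the second equation of \eqref{loop} by this inverse shows that $\Phi^{-1}W_g(w,P)-(Y\Phi)^{-1}\rr$ is regular. Now $\Phi^{-1}=w+O(1)$ and $W_g(w,P)=O(w^{-2})$. So $\Phi^{-1}W_g(w,P)$ is the negative part of $(Y\Phi)^{-1}\rr$, which is \eqref{rec2}.
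\end{proof}

From now on, we take $u=v=1$ and $t=0$. The initial equations become $xy^2-xy+1=0$ and $(\zeta^{-1}-\Theta)\Phi=1$. The regular terms in \eqref{loop} are then just the parts of \eqref{res}, \eqref{cross1} and \eqref{cross2} in which no generating function is evaluated at $\pm w$.

\begin{proposition}\label{pr:poles}
Each $W_g$ is a polynomial in $\theta$ and the $\zeta_i$, divided by a product of factors $1-z_i^2$, $1-\theta^2z_i$ and $1-z_iz_j$. Let $\theta\neq0$ and let one variable $\zeta_i$ tend to infinity. Then $W_g=O(z_i^{-2})$ if the argument is $x_i$, and $W_g=O(\zeta_i^{-1})$ if it is $w_i$. The only exceptions are $y=O(1)$, $\Phi=O(1)$ and $W_{1/2}(x)=O(z^{-1})$.
\end{proposition}

\begin{proof}
We use induction on the complexity. The loop equations express $W_g$ through earlier functions. To solve them we multiply by
\[
\frac1{x(1-2y)}=\frac{z}{1-z^2}\qquad\text{or}\qquad Y^{-1}=\frac{\zeta+z\Theta}{1-\theta^2z}.
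\]
The other operations are differentiation, restriction to a diagonal, and division by $w$ or by
\[
w\pm w_j=\frac{(\zeta\pm\zeta_j)(\zeta\zeta_j\pm1)}{\zeta\zeta_j}.
\]
So the denominator is a product of the stated factors and of factors $\zeta_i$ and $\zeta_i\pm\zeta_j$. The latter cancel, since $W_g$ is a power series in the $\zeta_i$.

For the estimates, apply the loop equation to the argument that tends to infinity. There $1-2y\to-1$ and $Y\to-\Theta$, which is invertible. The earlier estimates remain valid on a diagonal, because none of the polar divisors listed above passes through $\zeta_i=\zeta_j=\infty$ for generic values of the other variables. Every term of $\rr$, and every regular term in the second equation of \eqref{loop}, is $O(w^{-1})$ by inspection. In the first equation, $\tr_0[\Theta_0W_g(w,P)]$ is even in $\zeta$, so it is $O(x^{-1})$ unless $W_g(w,P)=\Phi$. The term $\partial_x[xW_{g-1/2}(x,P)]$ is $O(x^{-1})$ unless $W_{g-1/2}(x,P)=y$. These two exceptions occur only in the equation for $W_{1/2}(x)$, where they are bounded. All remaining terms on the right side are $O(x^{-1})$.
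\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\theta=1$. Proposition~\ref{pr:poles} gives rationality and the location of the poles. In particular, $W_g$ is holomorphic when all $|\zeta_i|<1$. So the formal integrals of Theorem~\ref{th:weights} are ordinary contour integrals. The final assertion is Remark~\ref{rem:EO}.
\end{proof}

\subsection{Polynomial behaviour of invariants}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $\ep=0$ and $m=0$, and keep $\theta$ as a variable. We first expand in $\theta$, in order to compare with ordinary dessins. Take $N_1=N_2=N$, let $M_0$ be the mean of $M$, and let $\langle\,\cdot\,\rangle_0$ be the expectation at $\theta=0$. Then
\[
\langle\mathcal F\rangle=\Big\langle\mathcal F\,\exp\big[\h^{-1}\tr(M_0M^*+M_0^*M-M_0M_0^*)\big]\Big\rangle_0.
\]
If $\mathcal F$ is a product of factors $\sw(x_i)$, then $\mathcal F$ and $\langle\,\cdot\,\rangle_0$ are invariant under multiplying $M$ by unitary matrices on either side. So we may replace the exponential by its average over these matrices, which we write as $e^S$.

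By the Weingarten formula \cite{CS}, the integral over $U(N)$ of a monomial of fixed degree is, for large $N$, a sum of products of Kronecker deltas with coefficients rational in $N$. Hence $S=\sum_{k\geq1}\theta^{2k}S_k$, where $S_k$ is a polynomial in the traces $\tr(MM^*)^j$ with coefficients rational in $N$ and $\h$.

The joint cumulant of the $\sw(x_i)$ is the sum over $l\geq0$ of $1/l!$ times their joint cumulant at $\theta=0$ with $l$ copies of $S$. Expand these cumulants of products into products of cumulants, and put $N=1/\h$. We find that the coefficient of any positive power of $\theta$ in $W_g$ is a finite linear combination of products. Each factor involving some of the $x_i$ is a coefficient, in at least one additional argument, of a generating function at $\theta=0$. The presence of an additional argument is forced by connectedness. Each $x_i$ appears in exactly one factor.

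The generating functions at $\theta=0$ are those of Remark~\ref{rem:EO}. So each factor, multiplied by its $\dd x_i$, is of one of two kinds.
\begin{itemize}
\item It has poles only at $z_i=\pm1$ and changes sign under $z_i\mapsto\hat z_i$.
\item It is a coefficient of $W_0(x_i,x')\,\dd x_i$, and so is a polynomial in $z_i$ times $\dd z_i$.
\end{itemize}
The constant term in $\theta$ is of the first kind, since $2g-2+n>0$. Thus every Taylor coefficient in $\theta$ of $\Omega=W_g\,\dd x_1\cdots\dd x_n$ has the following two properties. It has no pole along $z_iz_j=1$, and its sum with its pullback under $z_i\mapsto\hat z_i$ has no pole along $z_i=-1$.

By Proposition~\ref{pr:poles}, the principal parts along these divisors are rational in $\theta$ and regular at $\theta=0$ and $\theta=1$. So $\Omega$ has the same two properties at $\theta=1$. It is also regular at infinity, and therefore has poles only at $z_i=\pm1$.

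Now multiply the first equation of \eqref{loop} by $\dd x/[x(1-2y)]=-\dd z/z$. The regular terms have no pole at $z=\pm1$. Writing $\Omega$ as the sum of its principal parts, we obtain
\begin{equation}\label{local}
W_g(x_0,P)\,\dd x_0=\sum_{a=\pm1}\res_{z=a}\frac{\dd z_0}{z_0-z}\,\frac{\cc\,\dd x}{y(\hat z)-y(z)}.
\end{equation}

In each variable, write $W_g=\rho_1(x)+\rho_2(x)/\sqrt{x(x-4)}$ with $\rho_1$ and $\rho_2$ rational. Both vanish at infinity. By the second property above, $\rho_1$ has a pole only at $x=4$. The function $\rho_2$ has poles only at $4$ and $0$. The pole at $0$ has order at most $\lfloor g\rfloor$ by Theorem~\ref{th:irr}, which is proved independently below. The coefficients of $x^{-\mu-1}$ in
\[
\frac1{(x-4)^{a+1}},\qquad\frac{(x-4)^{-a}}{\sqrt{x(x-4)}},\qquad\frac{x^{-a}}{\sqrt{x(x-4)}}
\]
are constant multiples of
\[
\binom\mu a4^\mu,\qquad\binom\mu a\binom{2\mu}\mu,\qquad\binom{2\mu}\mu\prod_{j=0}^{a-1}\frac{\mu-j}{2\mu-2j-1}.
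\]
This gives the stated form of $B_g$.

Finally, consider the loop equation for $W_{1/2}(w,x_1)$ with $\ep=0$ and $Q\geq1$. Here $\rr=w\,\Phi\cdot\omega^0_2(z,z_1)/(\dd x\,\dd x_1)$ has no pole at $z=\hat z_1$, while the second term of \eqref{cross1} has a double pole there. So $W_{1/2}(w,x_1)$ has a pole along $zz_1=1$. For $\ep=1$, consider the equation for $W_{1/2}(x,x_1)$. The term $\partial_x[xW_0(x,x_1)]$ has a triple pole along $zz_1=1$, and all other terms have at most double poles. So this pole survives as well.
\end{proof}

\section{Local irregular behaviour}

\begin{proof}[Proof of Theorem~\ref{th:irr}]
Let $T_g$ be $W_g$ multiplied by $w_i$ for each argument $x_i$. Choose a set $I$ of arguments, of which $n_I$ correspond to non-real poles. For $i\in I$, let $\zeta_i$ lie near a square root of $-1$, where $w_i$ is a local coordinate. Replace $w_i$ by $\delta w_i$ for $i\in I$, keeping all the $w_i$ generic. If $I$ is empty, then $T_g=O(1)$. Otherwise, we claim that
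\[
T_g=O(\delta^{-e}),\qquad\text{where } e=2g-2+|I|+n_I\geq0.
\]
The case $|I|=1$ is the theorem, since $W_g\,\dd x=2\,wW_g\,\dd w$.

The claim holds for $wy=\zeta$ and for $\Phi$. Up to units, the denominator of $T_g$ near the chosen points is a product of linear forms in the $w_i$. None of them vanishes identically on a diagonal $\zeta_i=\zeta_j$. So the estimate survives restriction to such a diagonal.

We use induction on the complexity, applying \eqref{loop} to an argument in $I$. In terms of $T_g$, the left sides are $(\zeta^{-1}-\zeta)\,T_g$ and $(\zeta^{-1}-\Theta)\,T_g$. Both factors are invertible at $\zeta^2=-1$. Each term on the right side, including the regular terms, is $O(\delta^{-e})$ for the following reasons.
\begin{itemize}
\item The terms $\Delta_g(x,x;P)$ and $\Delta_g(x,w;P)$ add a non-real argument to $I$. They lower the sum of $2g-2$ over the factors by $2$.
\item The terms containing $W_{g-1/2}$ and a derivative or a factor $1/w$ lower $2g$ by $1$ and cost one power of $\delta$.
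\item The trace term turns a non-real argument into a real one, which lowers $e$.
\item The terms \eqref{cross1} and \eqref{cross2} with the second argument in $I$ remove a non-real argument from $I$. They cost two powers of $\delta$.
\item The terms $\mathcal D_{G'_{CF}}$ in the second loop equation with the second argument in $I$ lower the sum of $2g-2$ by $1$. By \eqref{res}, they cost one power of $\delta$.
\end{itemize}
If the second argument in the last two items is not in $I$, then no power of $\delta$ is lost. Neither $|I|$ nor $n_I$ increases, and every factor has genus at most $g$. If two factors both contain arguments in $I$, then their exponents add up to at most $e-1$. This completes the induction.
\end{proof}

\appendix
\section{Formulae}

The table lists the first invariants for $\theta=1$. We write $\Phi_i=\Phi(w_i)$, acting in the $i$th factor.

\begin{center}
\renewcommand{\arraystretch}{2.3}
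\begin{tabular}{cccl}\toprule
$g$&$n$&$m$&$W_g$\\\midrule
$0$&$2$&$0$&$\dfrac{(1+\ep)\,z_1^2z_2^2}{(1-z_1^2)(1-z_2^2)(1-z_1z_2)^2}$\\
$\frac12$&$0$&$1$&$\dfrac{\zeta+z\Theta}{1-z}$\\
$\frac12$&$1$&$0$&$\dfrac{\ep z^3}{(1-z^2)^2}+\dfrac{Qz^2}{(1-z)(1-z^2)}$\\
$\frac12$&$0$&$2$&$\dfrac{1+\ep\top_2}{2}\left[\Phi_1\Phi_2\left(\dfrac1{1-\zeta_1\zeta_2}-\dfrac{J_1J_2}{1+\zeta_1\zeta_2}\right)\mathsf s_{12}\,\Phi_1\Phi_2\right]$\\
$1$&$0$&$1$&$\dfrac{\zeta z^2}{(1-z)^4}\left[Q(1+z)+\ep\,\dfrac{3+2z+z^2}{1+z}\right]+\dfrac{2Qz^3+\ep z^2(1+2z)}{(1-z)^4}\,\Theta$\\\bottomrule
\end{tabular}
\end{center}

The two genus one formulae in the introduction are read off from the coefficient of $\Theta$ in the last row, using $(1-z)^2/z=x-4$.

\begin{thebibliography}{99}
\bibitem{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Topological recursion, symplectic duality, and generalized fully simple maps}, J. Geom. Phys. 206 (2024).
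\bibitem{ACEH} A. Alexandrov, G. Chapuy, B. Eynard and J. Harnad, \emph{Weighted Hurwitz numbers and topological recursion}, arXiv:1806.09738.
\bibitem{BCCG} V. Bonzom, G. Chapuy, S. Charbonnier and E. Garcia-Failde, \emph{Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces}, arXiv:2206.14768.
\bibitem{BG} G. Borot and E. Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, Comm. Math. Phys. 380 (2020).
\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, J. Lond. Math. Soc. 109 (2024).
\bibitem{CE} L. Chekhov and B. Eynard, \emph{Hermitian matrix model free energy: Feynman graph technique for all genera}, J. High Energy Phys. (2006).
\bibitem{CEb} L. Chekhov and B. Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, J. High Energy Phys. (2006).
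\bibitem{CDO} N. K. Chidambaram, M. Do{\l}\k{e}ga and K. Osuga, \emph{$b$-Hurwitz numbers from refined topological recursion}, arXiv:2412.17502.
\bibitem{CGGO} N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto and K. Osuga, \emph{Refined lattice point counting on the moduli space of Klein surfaces}, arXiv:2605.09526.
\bibitem{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006).
\bibitem{DN} N. Do and P. Norbury, \emph{Topological recursion for irregular spectral curves}, arXiv:1412.8334.
\bibitem{EO} B. Eynard and N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).
\bibitem{EOb} B. Eynard and N. Orantin, \emph{Topological expansion and boundary conditions}, J. High Energy Phys. (2008).
\bibitem{HSS} P. Hanlon, R. Stanley and J. Stembridge, \emph{Some combinatorial aspects of the spectra of normally distributed random matrices}, Contemp. Math. 138 (1992).
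\bibitem{IS} M. Izquierdo and D. Singerman, \emph{Hypermaps on surfaces with boundary}, Rev. Mat. Univ. Complut. Madrid 7 (1994).
\bibitem{KLN} M. Kazarian, S. Lando and S. Natanzon, \emph{On framed simple purely real Hurwitz numbers}, Izv. Math. 85 (2021).
\bibitem{KZ} M. Kazarian and P. Zograf, \emph{Virasoro constraints and topological recursion for Grothendieck's dessin counting}, Lett. Math. Phys. 105 (2015).
\bibitem{KO} O. Kidwai and K. Osuga, \emph{Quantum curves from refined topological recursion: the genus 0 case}, Adv. Math. 432 (2023).
\bibitem{KS} B. K\"ock and D. Singerman, \emph{Real Belyi theory}, Q. J. Math. 58 (2007).
\bibitem{KrO} E. Krasko and A. Omelchenko, \emph{Enumeration of unsensed orientable maps on surfaces of a given genus}, preprint (2017).
\bibitem{Saf} B. Safnuk, \emph{Topological recursion for open intersection numbers}, Commun. Number Theory Phys. 10 (2016).
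\end{thebibliography}

\end{document}
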